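\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Toric Polynomial Generators of Complex Cobordism Without Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilfong showed that a smooth projective toric variety can serve as a polynomial
generator of the complex cobordism ring in each complex dimension that is odd or one
less than a prime power. Solomadin and Ustinovskiy settled the other dimensions. Both
proofs adjust the Milnor genus by long sequences of blow-ups. This paper gives a short
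proof for all dimensions at once. Twisting a Buchstaber--Ray variety over $\CP^1$
produces a family of towers of projective bundles whose Milnor genus is a linear form
in the twisting parameters. The coefficients of this form generate the same ideal as
the binomial coefficients in Milnor's classical construction. In particular, all of the
generators can be taken to be generalized Bott manifolds.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Milnor and Novikov \cite{Milnor,Novikov}, the complex cobordism ring
is $\Omega_*^U\cong\Z[\alpha_1,\alpha_2,\ldots]$, with one generator $\alpha_n$ in each
complex dimension $n$. Milnor obtained generators as integer combinations of projective
spaces and hypersurfaces in products of two projective spaces. Buchstaber and Ray
\cite{BR} replaced the hypersurfaces with smooth projective toric varieties, and L\"u
and Panov \cite{LP} later found another toric family that generates the ring. Toric
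varieties are connected, however, so forming combinations of them leads out of the toric
category.

Johnston \cite{Johnston} used blow-ups to represent each $\alpha_n$ by a single
connected projective variety. Wilfong \cite{Wilfong} adapted this method to toric
varieties. He found toric generators when $n$ is odd or $n+1$ is a prime power, and,
with a computer, for all $n\le100\,001$. His proof divides into several cases and
depends on two blow-up formulas, a binomial congruence modulo prime powers, and Lucas's
theorem. Solomadin and Ustinovskiy \cite{SU} supplied the missing even dimensions. They
used Hitchin's blow-up formula, a further family of two-step blow-ups, and another
argument with Lucas's theorem. Together these two papers establish the following
statement, which Wilfong had conjectured.

\begin{thm}\label{main}
In every complex dimension $n\ge1$, the generator $\alpha_n$ of $\Omega_*^U$ can be
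represented by a smooth projective toric variety.
\end{thm}

The proof given here is independent of both papers and uses no blow-ups. It also yields
a stronger conclusion. A \emph{generalized Bott manifold} is a variety obtained from a
point by repeatedly projectivizing a sum of line bundles. Every such variety is smooth,
projective, and toric.

\begin{thm}\label{bott}
In every complex dimension $n\ge1$, the generator $\alpha_n$ of $\Omega_*^U$ can be
represented by a generalized Bott manifold.
\end{thm}

Generators are recognized by a single characteristic number.

\begin{defn}
Let $M$ be a closed stably complex manifold of real dimension $2n$. Its \emph{Milnor
genus} $s_n[M]$ is the integral over $M$ of the sum of the $n$th powers of the Chern
roots of its stable tangent bundle.
\end{defn}

Put $g_n=p$ if $n+1$ is a power of a prime $p$, and put $g_n=1$ otherwise. The criterion
of Milnor and Novikov (see \cite{Stong}) says that $[M]$ can be taken as $\alpha_n$
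exactly when
\begin{equation}\label{criterion}
s_n[M]=\pm g_n.
\end{equation}
Now $g_n$ is the greatest common divisor of the numbers $\binom{n+1}{k}$, $1\le k\le n$.
Milnor's construction realizes these numbers on separate manifolds and then combines the
manifolds. The plan here is to realize them as the coefficients of independent integer
parameters in one family of varieties.

Several ingredients come from earlier work. The varieties below are bundles over $\CP^1$
whose fiber is one of the varieties of Buchstaber and Ray. Wilfong already placed
$\CP^1$ at the bottom of a tower to make the Milnor genus linear in one parameter.
Milnor genera are computed with Segre classes as in \cite{SU}, and bundles of bounded
flag manifolds, along with the product identity in Lemma \ref{base}, appear in
Solomadin's paper \cite{Solomadin}. The new step is to twist the line bundles of
Buchstaber and Ray separately and to observe that different twists pick out different
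binomial coefficients.

Section 2 defines the varieties $Y_n(a,b)$ and computes their Milnor genera. Section 3
selects the parameters and proves the theorems. Section 4 compares the resulting
generators with the earlier ones.

\section{Toric Varieties}

Cohomology is taken with integer coefficients, and a class in $H^{2k}$ is said to have
degree $k$. The symbol $\int_B$ evaluates the top-degree component of a class on the
fundamental class of $B$. Pullbacks along bundle projections are left out of the
notation.

Let $B$ be a smooth projective toric variety. Each class in $H^2(B)$ is the first Chern
class of a unique algebraic line bundle. Given $y_0,\ldots,y_r\in H^2(B)$, write
$\pi\colon\PP(y_0,\ldots,y_r)\to B$ for the bundle of lines in the sum of the
corresponding line bundles. The only geometric input needed is the following standard
description of this space.

\begin{prop}\label{bundle}
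\textup{(\cite[Section 7.3]{CLS}, \cite[Sections 3.1 and 3.2]{Fulton})}
The variety $P=\PP(y_0,\ldots,y_r)$ is smooth, projective, and toric, of dimension
$\dim B+r$. Let $v\in H^2(P)$ be the first Chern class of the dual of the tautological
line bundle. Then
\[
\prod_{i=0}^r(v+y_i)=0,\qquad c(P)=c(B)\prod_{i=0}^r(1+v+y_i),
\]
and $\pi_*(v^k)$ is the component of degree $k-r$ of $\prod_{i=0}^r(1+y_i)^{-1}$.
\end{prop}

\begin{cor}\label{genus}
If $r\ge1$ and $n=\dim B+r$, then
\[
s_n[\PP(y_0,\ldots,y_r)]=\int_B\frac{\sum_{i=0}^r(1+y_i)^n}{\prod_{i=0}^r(1+y_i)}.
\]
\end{cor}

\begin{proof}
The Chern roots of $B$ contribute nothing because $n>\dim B$, so the Milnor genus is
$\sum_i\int_P(v+y_i)^n$. The class $\pi_*(v^{n-k})$ is the component of degree
$\dim B-k$ of $\prod_l(1+y_l)^{-1}$. Hence
$\pi_*(v+y_i)^n=\sum_k\binom nk y_i^k\,\pi_*(v^{n-k})$ is the top-degree component of
$(1+y_i)^n\prod_l(1+y_l)^{-1}$.
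\end{proof}

This formula will be applied over a tower of $\CP^1$-bundles. Fix integers $m\ge1$ and
$a$. Let $B_0=\CP^1$, let $t\in H^2(B_0)$ be the class of a point, and put $x_{-1}=0$
and $x_0=at$. For $j=1,\ldots,m$, define
\[
B_j=\PP(0,-x_{j-1})\longrightarrow B_{j-1},
\]
and let $x_j\in H^2(B_j)$ be the class $v$ of this bundle. Thus $\dim B_j=j+1$. Finally,
set
\[
B=B_m,\qquad x=x_m,\qquad z_j=x_{j-1}-x_j\quad(0\le j\le m).
\]

\begin{lem}\label{base}
The following identities hold on $B$.
\begin{enumerate}
\item $\prod_{j=0}^m(1+z_j)=(1+x)^{-1}$, and $\sum_{j=0}^m z_j^i=-x^i$ for $i\ge1$.
\item $\int_B x^{m+1}=a$ and $\int_B t\,x^m=1$.
\item For $1\le i\le m$ and $0\le j\le m$, the number $\int_B t\,x^{m-i}z_j^i$ is $-1$
if $i=j$ and is $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We have $x_jz_j=0$, by Proposition \ref{bundle} for $j\ge1$ and by $t^2=0$ for $j=0$.
Since $x_j+z_j=x_{j-1}$, it follows that
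\begin{equation}\label{telescope}
1+z_j=\frac{1+x_{j-1}}{1+x_j}\qquad\text{and}\qquad z_j^i=x_{j-1}^i-x_j^i\quad(i\ge1).
\end{equation}
The product and the sum in (1) therefore telescope.

By Proposition \ref{bundle}, pushing forward from $B_j$ to $B_{j-1}$ sends $x_j^k$ to
$x_{j-1}^{k-1}$ for $k\ge1$. Repeating this sends $x^{m+1}$ to $x_0=at$ and $t\,x^m$ to
$t$, which proves (2). The same rule gives
\[
\int_B t\,x^{m-i}x_j^i=\int_{B_j}t\,x_j^j=1\qquad\text{if }i\le j.
\]
If $i>j$, the integral on the left is zero, because $t\,x_j^i$ comes from $B_j$ and has
degree greater than $\dim B_j$. For $j\ge1$, (3) now follows from the second identity in
\eqref{telescope}. For $j=0$ it follows from $tz_0=0$.
\end{proof}

Part (3) is the key to the construction: the class $z_j$ detects the exponent $j$ and
no other positive exponent. To make use of it, a separate multiple of $t$ is added to
each $z_j$.

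\begin{defn}
Let $n\ge5$ and $m=\lfloor(n-1)/2\rfloor$, so that $m\ge2$ and $n-m\ge m+1$. Given
$a\in\Z$ and $b=(b_0,\ldots,b_{m-1})\in\Z^m$, form the tower $B$ above and define
\[
Y_n(a,b)=\PP\bigl(z_0+b_0t,\ \ldots,\ z_{m-1}+b_{m-1}t,\ z_m,\ 0,\ldots,0\bigr)
\longrightarrow B.
\]
The number of zeros, possibly none, is chosen so that there are $n-m$ entries in all.
\end{defn}

This is a generalized Bott manifold of dimension $(m+1)+(n-m-1)=n$.

\begin{prop}\label{sn}
Put $Q_n=m\bigl(\binom nm-(-1)^m\bigr)$. Then
\begin{align*}
s_n[Y_n(a,b)]={}&-a\binom{n+1}{m+1}+(b_0+\cdots+b_{m-1})\binom{n+1}{m}\\
&-\sum_{j=1}^{m-2}(-1)^jb_j\binom{n+1}{m-j}-b_{m-1}Q_n.
\end{align*}
\end{prop}

\begin{proof}
Let $y_i$ denote the $n-m$ classes that define $Y_n(a,b)$. Expanding with $t^2=0$ and
applying Lemma \ref{base}(1) gives
\begin{align*}
\sum_i(1+y_i)^n&=(n-m+1)-(1+x)^n+nt\sum_{j=0}^{m-1}b_j(1+z_j)^{n-1},\\
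\prod_i(1+y_i)^{-1}&=(1+x)\Bigl(1-t\sum_{j=0}^{m-1}\frac{b_j}{1+z_j}\Bigr).
\end{align*}
By Corollary \ref{genus}, the Milnor genus is the integral over $B$ of the product of
these two classes. That product is
\[
(n-m+1)(1+x)-(1+x)^{n+1}+t\sum_{j=0}^{m-1}b_jF(x,z_j),
\]
where $F$ is the formal power series
\[
F(X,Z)=\frac{(1+X)^{n+1}}{1+Z}+(1+X)\Bigl(n(1+Z)^{n-1}-\frac{n-m+1}{1+Z}\Bigr).
\]
Write $F_{k,j}$ for the coefficient of $X^kZ^j$ in $F$. Since $\dim B=m+1$, parts (2)
and (3) of Lemma \ref{base} yield
\[
s_n[Y_n(a,b)]=-a\binom{n+1}{m+1}+\sum_{j=0}^{m-1}b_jF_{m,0}
-\sum_{j=1}^{m-1}b_jF_{m-j,j}.
\]
The second summand of $F$ has degree one in $X$, so $F_{k,j}=(-1)^j\binom{n+1}{k}$
whenever $k\ge2$. The only other coefficient that occurs is
\[
F_{1,m-1}=(-1)^{m-1}\bigl((n+1)-(n-m+1)\bigr)+n\binom{n-1}{m-1}
=(-1)^{m-1}m+m\binom nm=Q_n.\qedhere
\]
\end{proof}

\section{Toric Polynomial Generators in All Dimensions}

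It remains to determine which integers the formula in Proposition \ref{sn} represents.
The following fact is classical (see, for instance, \cite[Section 3]{LP}). A proof is
included for completeness.

\begin{lem}\label{gcd}
The greatest common divisor of $\binom{n+1}{1},\ldots,\binom{n+1}{n}$ is $g_n$.
\end{lem}

\begin{proof}
For a prime $p$, write $n+1=p^eq$ with $p\nmid q$. Modulo $p$,
\[
(1+X)^{n+1}\equiv(1+X^{p^e})^q=1+qX^{p^e}+\cdots,
\]
so $p$ divides all of the listed numbers exactly when $q=1$. In that case Pascal's rule
gives $\binom ni\equiv(-1)^i\pmod p$ for $0\le i\le n$. Hence
$\binom{n+1}{p^{e-1}}=p\binom{n}{p^{e-1}-1}$ is not divisible by $p^2$.
\end{proof}

\begin{thm}\label{values}
For $n\ge5$, the Milnor genera of the varieties $Y_n(a,b)$ are precisely the integer
multiples of $g_n$.
\end{thm}

\begin{proof}
The integers $a$, $b_1,\ldots,b_{m-1}$, and $b_0+\cdots+b_{m-1}$ can be prescribed
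independently. By Proposition \ref{sn}, the Milnor genera therefore form the ideal
\[
I=\Bigl(Q_n,\ \tbinom{n+1}{2},\ \tbinom{n+1}{3},\ \ldots,\ \tbinom{n+1}{m+1}\Bigr)
\subseteq\Z.
\]
Pascal's rule gives
\[
Q_n=m\sum_{k=1}^m(-1)^{m-k}\binom{n+1}{k}.
\]
This shows that $I\subseteq g_n\Z$ and also that $m(n+1)\in I$. Consequently $I$
contains
\[
n+1=\begin{cases}
2\binom{n+1}{2}-2m(n+1)&\text{if }n=2m+1,\\[3pt]
\binom{n+1}{2}-m(n+1)&\text{if }n=2m+2.
\end{cases}
\]
Thus $\binom{n+1}{k}\in I$ for $1\le k\le m+1=\lfloor(n+1)/2\rfloor$, and by symmetry
for $1\le k\le n$. Lemma \ref{gcd} now gives $I=g_n\Z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bott}]
For $n\ge5$, Theorem \ref{values} provides a variety $Y_n(a,b)$ with Milnor genus $g_n$.
For $n=1,2,4$, we have $s_n[\CP^n]=n+1=g_n$. For $n=3$, take $\PP(0,h)$ over $\CP^2$,
where $h$ is the hyperplane class. Corollary \ref{genus} gives
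\[
s_3[\PP(0,h)]=\int_{\CP^2}\Bigl(\frac1{1+h}+(1+h)^2\Bigr)=2=g_3.
\]
All of these varieties are generalized Bott manifolds, so they are smooth, projective,
and toric. They represent polynomial generators by \eqref{criterion}.
\end{proof}

\begin{example}
For $n=5$, Proposition \ref{sn} reads $s_5[Y_5(a,b)]=-20a+15b_0-3b_1$. Hence
$Y_5(1,(1,-2))$ has Milnor genus $1$ and represents $\alpha_5$.
\end{example}

\begin{example}
The smallest even $n$ for which $n+1$ is not a prime power is $n=14$. Here $m=6$, and
the Milnor genus is
\[
-6435a+5005(b_0+\cdots+b_5)+3003b_1-1365b_2+455b_3-105b_4-18012b_5.
\]
With $a=3$ and $b=(2,2,-2,1,-1,0)$, this equals
\[
-19305+10010+6006+2730+455+105=1.
\]
The corresponding $\CP^7$-bundle over $B_6$ represents $\alpha_{14}$.
\end{example}

\section{Conclusion}

For a given $n\ge5$, all of the varieties $Y_n(a,b)$ have the same combinatorial type.
The associated polytope is combinatorially the product of an $(m+1)$-cube and an
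$(n-m-1)$-simplex, so the fan has $n+m+2\le3(n+1)/2$ generating rays. In dimension $43$,
for instance, there are $66$ rays. The generator worked out in \cite{Wilfong} for that
dimension involves more than five billion blow-ups, each of which adds a ray.

One choice remains in the construction. As in Milnor's original argument, the parameters
are found by solving a linear Diophantine equation, which the Euclidean algorithm does.
Wilfong's question about a closed-form description of toric generators would be answered
by a closed-form solution of this equation. The number-theoretic conjecture in
\cite[Section 5]{Wilfong} is not needed for the proof and is not decided by it.

\end{document}
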